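\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IA}{\mathbf{A}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\ol}{\overline}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal bounds for integral varieties]
{Optimal bounds for the regularity of an integral variety of a vector field on projective space}
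\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subseteq\IP^n_{\IC}$ be a reduced, arithmetically Cohen-Macaulay subscheme of dimension $s$ and Castelnuovo-Mumford regularity $r$, left invariant by a vector field of degree $m$ that vanishes on no component of $V$. Esteves proved that $r\leq m+s+1$ if a general projection of $V$ is a normal-crossings hypersurface. We show that $r\leq 1+(1+\kappa)(m+s)$ with no hypothesis on the singularities, where $\kappa$ is a local invariant that vanishes for Du Bois singularities. Equality occurs for every $m$, $s$ and integer $\kappa\geq0$. If $V$ is Du Bois, its degree is at most $\binom{m+n}{n-s}$, and if $V$ is smooth, $r\leq m+s$. These bounds are optimal as well. In contrast, in every positive characteristic and every dimension $s\geq 2$, the difference $r-m$ is unbounded, even for smooth, arithmetically Gorenstein varieties.
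\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, and let $X$ be a vector field of degree $m$ on the projective space $\IP^n$ over $k$. A closed subscheme $V\subseteq\IP^n$ to which $X$ is tangent is called an integral subscheme of $X$, or invariant. We call $V$ \emph{properly invariant} if, in addition, it is reduced, of pure dimension $s$ with $0<s<n$, and none of its components lies in the singular locus of $X$.

For $k=\IC$ and $n=2$, Poincar\'e \cite{P} asked for a bound on the degree $d$ of an invariant curve. No bound depends on $m$ alone, but there are bounds when the singularities are restricted. Cerveau and Lins Neto \cite{CL} proved that $d\leq m+2$ for nodal plane curves. For hypersurfaces of $\IP^n_{\IC}$, Soares \cite{So1} obtained $d\leq m+1$ in the smooth case, and Brunella and Mendes \cite{BM} obtained $d\leq m+n$ in the normal-crossings case. Complete intersections which are curves or smooth are studied in \cite{CCF}, \cite{So2} and \cite{OP}.

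In higher codimension, Esteves \cite{E} proposed to bound the Castelnuovo-Mumford regularity $r$ of $V$, which controls the degrees of its equations. Assume $V$ is properly invariant and arithmetically Cohen-Macaulay. If $V$ is a nodal curve, he proved that $r\leq m+2$, in any characteristic. For $k=\IC$ and any $s$, he proved that $r\leq m+s+1$, provided a general projection of $V$ to $\IP^{s+1}$ has normal crossings; see \cite{E}, Thms.~1 and~1$^*$. This proviso is severe: already a smooth surface acquires pinch points, as a rule, when projected to $\IP^3$.

Esteves and Kleiman \cite{EK}, and then Cruz and Esteves \cite{CE}, allowed worse singularities. Their regularity bounds are for Pfaff fields whose rank is the dimension of $V$, so for vector fields they concern curves. Recently, Chardin, Hassanzadeh, Polini, Simis and Ulrich \cite{CHPSU} replaced the regularity with the $a$-invariant, and treated singular curves that need not be arithmetically Cohen-Macaulay, as well as hypersurfaces with isolated singularities.

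In this note we deal with all dimensions, codimensions and singularities. Recall that the class of Du Bois singularities contains smooth points, normal crossings, rational singularities and semi-log canonical singularities; see \cite{K}, Ch.~6.

\begin{theorem}\label{thmDB}
Let $V\subseteq\IP^n_{\IC}$ be an arithmetically Cohen-Macaulay subscheme of dimension $s$, degree $d$ and regularity $r$, properly invariant under a vector field of degree $m$. If $V$ has at most Du Bois singularities, then
\[
r\leq m+s+1\quad\text{and}\quad d\leq\binom{m+n}{n-s}.
\]
If $V$ has at most rational singularities, then $r\leq m+s$.
\end{theorem}

The first two bounds are attained for all $m$, $n$ and $s$. The third is attained by smooth varieties for all $m\geq1$ and $s$. See Examples~\ref{star} and~\ref{veronese}.

To an arbitrary reduced $V$ we attach, in \ref{kappa}, a rational number $\kappa(V)\geq 0$. It compares the poles of the sections of the dualizing sheaf with the zeros of the K\"ahler differentials. It is a maximum of local contributions, so it does not grow with the number of singular points. It vanishes if $V$ is Du Bois, and also if $V$ satisfies Esteves' proviso.

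\begin{theorem}\label{thmK}
Let $V\subseteq\IP^n_{\IC}$ be an arithmetically Cohen-Macaulay subscheme of dimension $s$ and regularity $r$, properly invariant under a vector field of degree $m$. Then
\[
r\leq 1+(1+\kappa(V))(m+s).
\]
For all integers $m\geq0$, $s\geq1$ and $j\geq0$, equality holds for a certain complete intersection with $\kappa(V)=j$.
\end{theorem}

For a complete intersection of hypersurfaces of degrees $d_1,\dots,d_{n-s}$, the inequality reads $\sum(d_i-1)\leq(1+\kappa(V))(m+s)$. In the Du Bois case it becomes $d_1+\cdots+d_{n-s}\leq m+n$.

Both theorems come from our main result, Theorem~\ref{main}, which bounds the $a$-invariant of every properly invariant subscheme. So does the next one, where $V$ need not be arithmetically Cohen-Macaulay. It extends \cite{E}, Thm.~18, over $\IC$, from nodal curves to all dimensions, and drops the condition imposed there on the tangent spaces of $W$.

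\begin{theorem}\label{thmW}
Let $V\subseteq\IP^n_{\IC}$ be a subscheme of dimension $s$ and degree $d$, with at most Du Bois singularities, properly invariant under a vector field of degree $m$. If $V$ lies in an arithmetically Cohen-Macaulay subscheme $W$ of dimension $s$, degree $e$ and regularity $r$, then
\[
d\leq m+e-r+s+1.
\]
The inequality is strict if $V$ has at most rational singularities or is an irreducible curve.
\end{theorem}

Since Esteves' bound for nodal curves is valid in every characteristic, one might expect the same of Theorem~\ref{thmDB}, at least for smooth $V$. This is false in every other dimension.

\begin{theorem}\label{thmP}
Assume $k$ has positive characteristic. For all integers $s\geq2$ and $\nu\geq1$ there are $n$, $m$ and a smooth, arithmetically Gorenstein variety $V\subseteq\IP^n$ of dimension $s$, properly invariant under a vector field of degree $m$, whose regularity is $m+s+1+\nu$.
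\end{theorem}

The bounds of \cite{E} are derived from a theorem on projections of vector fields, \cite{E}, Thm.~17. Proposition~\ref{projection} frees that theorem from its two hypotheses on the ambient subscheme. However, to prove Theorem~\ref{main} we do not project. We lift $X$ to a resolution of $V$, where the Bogomolov-Sommese vanishing theorem limits the positivity of the logarithmic canonical sheaf. Then we produce sections of the powers of that sheaf, cancelling the poles of a dualizing form against the zeros of a K\"ahler form. The lifting, and the passage from vector fields to logarithmic $(s-1)$-forms, are taken from Greb, Kebekus and Kov\'acs \cite{GKK}. Logarithmic forms were applied to Poincar\'e's problem already in \cite{CL} and \cite{BM}. For Theorem~\ref{thmP} we start from the curves and ruled surfaces of Tango \cite{T} and Raynaud \cite{R}.

\section{Vector fields}

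\begin{subsct}\emph{Vector fields.}
Let $S:=k[t_0,\dots,t_n]$. A vector field of degree $m\geq0$ on $\IP^n$ is a map $X\colon\Omega^1_{\IP^n}\to\Ocal_{\IP^n}(m-1)$. It is induced by a derivation $\sum G_i\partial_i$ of $S$, with the $G_i$ homogeneous of degree $m$. Its singular locus is the set of points where it is zero. A closed subscheme $V$ is invariant if the derivation preserves its saturated ideal $I_V$. Equivalently, $X$ induces a map $\Omega^1_V\to\Ocal_V(m-1)$. If $V$ is properly invariant, this map is non-zero on each component of $V$.
\end{subsct}

\begin{subsct}\label{lift}\emph{Lifting to a resolution.}
Let $k=\IC$. Let $V$ be properly invariant under $X$, and $V_0$ an irreducible component of $V$. Let $Z$ be the normalization of $V_0$, and $\Delta\subset Z$ the reduced divisorial part of the preimage of $\Sing V$. Wherever $\Ocal_V(1)$ is trivialized, $X$ is a derivation of $\Ocal_V$. Its local flow consists of automorphisms of the complex space $V$, which preserve $\Sing V$ and lift to the normalization. So $X$ lifts to $Z$, and the lifting is tangent to $\Delta$.

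A normal variety $Z$ with a reduced divisor $\Delta$ has a log resolution $Y\to Z$, the functorial one, to which every local vector field tangent to $\Delta$ lifts; see \cite{GKK}, \S4, especially Cor.~4.7. Let $E\subset Y$ be the union of the exceptional locus and the preimage of $\Delta$. It is a reduced divisor with simple normal crossings. The lifted fields are tangent to $E$, since their flows cover flows of $(Z,\Delta)$. Let $\pi\colon Y\to V_0$ be the induced map, and $H:=\pi^*\Ocal(1)$. Then $X$ lifts to a non-zero map
\[
X_Y\colon\Omega^1_Y(\log E)\to H^{m-1}.
\]
Notice that, at the generic point of each prime divisor of $Y$ not contained in $E$, the map $\pi$ is a local isomorphism to the smooth locus of $V$.
\end{subsct}

\begin{proposition}\label{notbig}
In the setup of \ref{lift}, the invertible sheaf $\omega_Y(E)\otimes H^{1-m}$ is not big.
\end{proposition}

\begin{proof}
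Contraction with $X_Y$ embeds this sheaf in $\Omega^{s-1}_Y(\log E)$, where $s=\dim Y$. By the Bogomolov-Sommese theorem (\cite{EV}, Cor.~6.9), an invertible subsheaf of $\Omega^{q}_Y(\log E)$ has Iitaka dimension at most $q$.
\end{proof}

\section{Singularities}

In this section $V$ is a reduced complex projective scheme of pure dimension $s\geq1$.

\begin{subsct}\label{kappa}\emph{The invariant $\kappa$.}
The dualizing sheaf $\omega_V$ is torsion-free, and agrees with $\Omega^s_V$ on the smooth locus. So the local sections of both sheaves define rational $s$-forms.

Let $F$ be a divisor over $V$, that is, a prime divisor on a smooth variety mapping birationally to a component of $V$. For a rational $s$-form $\alpha$, set $A_F(\alpha):=1+\ord_F\alpha$. Let $P\in V$ be the image of the generic point of $F$, and put
\[
u_F:=\min\{A_F(\alpha)\mid\alpha\in\Omega^s_{V,P}\},\qquad
v_F:=\min\{A_F(\alpha)\mid\alpha\in\omega_{V,P}\}.
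\]
Then $u_F\geq1$. This number is the Mather log discrepancy of $F$; see \cite{dFD} for closely related comparisons of $\Omega^s_V$ and $\omega_V$. Define
\[
\kappa(V):=\sup_F\,\max(0,-v_F/u_F).
\]

By Hironaka's theorem, there is a resolution $\rho\colon V'\to V$, an isomorphism over the smooth locus, with the following two properties. First, the reduced preimage of $\Sing V$ is a simple normal-crossings divisor $G=\sum G_i$. Second, the sheaves of rational forms generated on $V'$ by $\Omega^s_V$ and $\omega_V$ are invertible. So these sheaves are
\begin{equation}\label{gen}
\omega_{V'}\Big(G-\sum u_{G_i}G_i\Big)\quad\text{and}\quad
\omega_{V'}\Big(G-\sum v_{G_i}G_i\Big).
\end{equation}
\end{subsct}

\begin{lemma}\label{compute}
For any such resolution, $\kappa(V)$ is the maximum of $0$ and the numbers $-v_{G_i}/u_{G_i}$. In particular, it is finite and rational.
\end{lemma}

\begin{proof}
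Let $c$ be this maximum, and $F$ a divisor over $V$. Let $\gamma$ generate $\omega_{V'}(G)$ at the center of $F$. Logarithmic forms pull back to logarithmic forms, so $A_F(\gamma)\geq0$. By \eqref{gen},
\[
v_F+cu_F=(1+c)A_F(\gamma)+\sum(v_{G_i}+cu_{G_i})\ord_FG_i\geq0.\qedhere
\]
\end{proof}

For instance, a branch of a curve with multiplicity $e$ and conductor exponent $c$ contributes $(c-1)/e$. So an ordinary cusp contributes $1/2$, and an ordinary planar point of multiplicity $j+2$ contributes $j$.

\begin{proposition}\label{DB}
If $V$ is Du Bois, or admits a finite birational map onto a Du Bois scheme, then $\kappa(V)=0$.
\end{proposition}

\begin{proof}
The argument is that of Kov\'acs, Schwede and Smith \cite{KSS}. By definition, $V$ is Du Bois if the natural map $\Ocal_V\to\underline\Omega^0_V$ to the zeroth graded piece of the Du Bois complex is a quasi-isomorphism. By \cite{DB}, Prop.~4.11, there is an exact triangle
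\[
R\rho_*\Ocal_{V'}(-G)\to\underline\Omega^0_V\to\underline\Omega^0_{\Sing V}\xrightarrow{+1}.
\]
So, if $V$ is Du Bois, there is a map $R\rho_*\Ocal_{V'}(-G)\to\Ocal_V$ which is the identity on the smooth locus. Apply Grothendieck duality, and take cohomology in degree $-s$. We get a map $\omega_V\to\rho_*\omega_{V'}(G)$, again the identity on the smooth locus. Thus $v_{G_i}\geq0$ for each $i$, and $\kappa(V)=0$ by Lemma~\ref{compute}.

If $f\colon V\to\ol V$ is finite and birational, then $f_*\omega_V\subseteq\omega_{\ol V}$ as sheaves of rational forms. So $\kappa(\ol V)=0$ implies $\kappa(V)=0$.
\end{proof}

\section{Regularity and central projections}

In this section the characteristic is arbitrary.

\begin{subsct}\label{regularity}\emph{Regularity.}
Let $W\subseteq\IP^n$ be a closed subscheme of degree $e$ and pure dimension $s$, with $0\leq s<n$. Put $R:=S/I_W$. The canonical module of $R$ is
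\[
K_W:=\Ext^{n-s}_S(R,S(-n-1)),
\]
and the \emph{$a$-invariant} $a(W)$ is the largest $a$ such that $(K_W)_{-a}\neq0$. If $s\geq1$, then $(K_W)_t=H^0(\omega_W(t))$ for all $t$. The associated primes of $K_W$ are the ideals of the components of $W$. If $W'\subseteq W$ is also of pure dimension $s$, then $K_{W'}$ is the submodule of $K_W$ annihilated by $I_{W'}$.

Assume $W$ is arithmetically Cohen-Macaulay, that is, $R$ is Cohen-Macaulay. Let $r$ be the regularity of $W$, that is, of $I_W$. The quotient of $R$ by $s+1$ general linear forms has length $e$ and is generated by $n-s$ linear forms. Its top degree is equal to both $r-1$ and $a(W)+s+1$; see \cite{BH}, \S3.6 and Ch.~4. Therefore,
\begin{equation}\label{ra}
r=a(W)+s+2\quad\text{and}\quad e\leq\binom{r-1+n-s}{n-s}.
\end{equation}
\end{subsct}

\begin{subsct}\label{central}\emph{Central projections.}
Assume now only that $W$ is reduced. In general coordinates, the projection $(t_0:\dots:t_{s+1})$ maps $W$ finitely and birationally onto a hypersurface of degree $e$. Let $\ol R\subseteq R$ be the ring of this hypersurface. By duality,
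\[
K_W=\Hom_{\ol R}(R,\ol R)(e-s-2).
\]
So $e-s-2-a(W)$ is the least degree of a non-zero $B\in\ol R$ such that $BR\subseteq\ol R$. In addition, the projection to $\IP^s$ is generically \'etale on $W$, so its trace is a non-zero element of $K_W$ of degree $s+1$. Hence
\begin{equation}\label{arange}
-s-1\leq a(W)\leq e-s-2.
\end{equation}
\end{subsct}

\begin{lemma}\label{mono}
Let $V\subseteq W\subset\IP^n$ be closed subschemes of pure dimension $s$ and degrees $d$ and $e$. If $V$ is reduced, then $d-a(V)\leq e-a(W)$.
\end{lemma}

\begin{proof}
For a non-zero homogeneous $x\in K_W$, let $j(x)$ be the multiplicity of the module $I_Vx$, which is either zero or of dimension $s+1$. This module is a quotient of $I_V/I_W$, up to a shift, so $j(x)\leq e-d$. Thus it suffices to prove that $a(V)\geq-\deg x-j(x)$. We use induction on $j(x)$. If $j(x)=0$, then $x\in K_V$, and we are done.

Otherwise, let $\p$ be an associated prime of $I_Vx$. It defines a reduced component $Z$ of $W$, of degree $\delta\leq j(x)$. If $\p x=0$, then $x\in K_Z$, and \eqref{arange} yields
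\[
-\deg x-j(x)\leq a(Z)-\delta\leq -s-2<a(V).
\]
Suppose $\p x\neq0$. The forms of degree $\delta$ in $\p$ include the equations of the cones over the general projections of $Z$. So they cut out $Z$ as a set, and generate $\p S_\p$; see \cite{M}, proof of Thm.~1. Thus they generate $\p$ locally at each associated prime of $K_W$. Hence one of them, say $f$, satisfies $fx\neq0$. By Nakayama's lemma at $\p$, we have $j(fx)\leq j(x)-\delta$. Now apply the induction hypothesis to $fx$.
\end{proof}

The next proposition is \cite{E}, Thm.~17 when $W$ is arithmetically Cohen-Macaulay and generically of embedding dimension at most $s+1$. When $V=W$ is integral, it is contained in \cite{CHPSU}.

\begin{proposition}\label{projection}
Let $W\subset\IP^n$ be a closed subscheme of degree $e$ and pure dimension $s\leq n-2$. Let $V\subseteq W$ be a reduced closed subscheme, invariant under a vector field $X$ of degree $m$, with no component in the singular locus of $X$. Then a general projection of $V$ to $\IP^{s+1}$ is invariant under a non-zero vector field of degree $m+e-(a(W)+s+2)$.
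\end{proposition}

\begin{proof}
We may always raise the degree of a field by multiplying it by linear forms. So, by Lemma~\ref{mono}, we may assume $W$ is reduced. Take $B$ as in \ref{central}, of degree $e-s-2-a(W)$, and lift it to $k[t_0,\dots,t_{s+1}]$. We finish as in \cite{E}. If $B$ vanishes on $V$, use the field $Bt_0^m\partial_0$. If not, let $\sum G_i\partial_i$ induce $X$, and choose forms $\ol G_i\in k[t_0,\dots,t_{s+1}]$ congruent to $BG_i$ modulo $I_W$. Then $\sum_{i\leq s+1}\ol G_i\partial_i$ preserves the ideal of the projection of $V$. It induces a non-zero field, because the line given by $X$ at a general point of each component of $V$ misses the center of projection.
\end{proof}

\section{The main theorem}

In this section $k=\IC$.

\begin{theorem}\label{main}
Let $V\subseteq\IP^n_{\IC}$ be a subscheme of dimension $s$, properly invariant under a vector field $X$ of degree $m$. Then
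\[
a(V)\leq m-1+\kappa(V)(m+s).
\]
If $V$ has at most rational singularities, or is an irreducible curve with $\kappa(V)=0$, then $a(V)\leq m-2$.
\end{theorem}

\begin{proof}
Put $a:=a(V)$. Choose a non-zero $\alpha\in H^0(\omega_V(-a))$, and a component $V_0$ of $V$ on which $\alpha$ is generically non-zero. Let $Y$, $E$, $H$, $\pi$ and $X_Y$ be as in \ref{lift}. The form
\[
\beta:=\sum_{i=0}^s(-1)^it_i\,dt_0\wedge\cdots\wedge\widehat{dt_i}\wedge\cdots\wedge dt_s
\]
is a global section of $\Omega^s_{\IP^n}(s+1)$. In general coordinates, it restricts to a section of $\Omega^s_V(s+1)$ which is generically non-zero on $V_0$.

Write $\kappa(V)=j/l$, with integers $j\geq0$ and $l>0$. Then $\alpha^l\beta^j$ is a non-zero rational section of
\[
\mathcal L:=\omega_Y(E)^{l+j}\otimes H^{j(s+1)-la}.
\]
We claim it is regular. Let $F\subset Y$ be a prime divisor, and trivialize $\Ocal(1)$ near the image of its generic point. If $F\not\subseteq E$, then $\alpha$ and $\beta$ are regular along $F$, by the last sentence of \ref{lift}. If $F\subseteq E$, the order of the section along $F$ is
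\[
lA_F(\alpha)+jA_F(\beta)\geq lv_F+ju_F\geq0.
\]
This proves the claim. Now,
\[
\big(\omega_Y(E)\otimes H^{1-m}\big)^{l+j}=\mathcal L\otimes H^b,
\quad\text{where }b:=l(a-m+1)-j(m+s).
\]
The sheaf $H$ is big and $\mathcal L$ has a non-zero section. So $b>0$ would contradict Proposition~\ref{notbig}. Thus $b\leq0$, which is the first assertion.

Under either hypothesis of the second assertion $\kappa(V)=0$, so $a\leq m-1$. Suppose $a=m-1$. Then the contraction $\eta$ of $\alpha$ with $X_Y$ is a non-zero rational $(s-1)$-form on $Y$, with no twist.

Assume first that the singularities are rational. Then $\alpha$ is regular on $Y$, whence so is $\eta$. Let $h\in H^1(\Omega^1_{\IP^n})$ be the hyperplane class. As $n\geq2$, we have $H^1(\Ocal_{\IP^n}(m-1))=0$. So $X$ takes $h$ to zero, and hence $X_Y$ takes $\pi^*h\in H^1(\Omega^1_Y)$ to zero in $H^1(H^{m-1})$. (This use of $h$ is as in \cite{EK}.) For each local $1$-form $\gamma$ on $Y$, contracting the identity $\gamma\wedge\alpha=0$ gives $X_Y(\gamma)\alpha=\gamma\wedge\eta$. Therefore $\pi^*h\wedge\eta=0$ in $H^1(\omega_Y)$. If $\Theta$ is the pullback of the Fubini-Study form, it follows that
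\[
\int_Y\Theta\wedge\eta\wedge\ol\eta=0.
\]
However, up to a non-zero constant factor, the integrand is non-negative, and is positive on a dense open set. This is a contradiction.

Assume now that $V$ is an irreducible curve, say of degree $d$. Since $\kappa(V)=0$, the form $\alpha$ has at most simple poles along $E$. So $\eta$ is a regular function on $Y$, that is, a non-zero constant. Let $\sum G_i\partial_i$ induce $X$. We may assume that $t_0$ vanishes at $d$ distinct smooth points of $V$. Away from them, $(G_0/t_0)\alpha$ is a section of $\omega_V$. So its residues at the branches through any other point of $V$ add up to zero. At each of the $d$ points, its residue is $\eta$. The residue theorem gives $d\cdot\eta=0$, again a contradiction.
\end{proof}

\begin{proof} (Theorems \ref{thmDB} and \ref{thmK})
By \eqref{ra} and Theorem~\ref{main},
\[
r=a(V)+s+2\leq 1+(1+\kappa(V))(m+s),
\]
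and $r\leq m+s$ if the singularities are rational. If $V$ is Du Bois, then $\kappa(V)=0$ by Proposition~\ref{DB}. So $r\leq m+s+1$, and \eqref{ra} gives the bound for $d$. The last assertion of Theorem~\ref{thmK} is Example~\ref{join} below.
\end{proof}

\begin{proof} (Theorem \ref{thmW})
By Lemma~\ref{mono} and \eqref{ra}, we have $d\leq a(V)+e-r+s+2$. Now use Proposition~\ref{DB} and Theorem~\ref{main}.
\end{proof}

A \emph{Pfaff field} of rank $q$ and degree $m$ is a map $\xi\colon\Omega^q_{\IP^n}\to\Ocal_{\IP^n}(m-q)$. It leaves $V$ invariant if $\xi|_V$ factors through $\Omega^q_V$. The next corollary interpolates between Theorem~\ref{thmDB} and the bound $r\leq m+2$ of \cite{EK} for $q=s$.

\begin{corollary}\label{pfaff}
Let $V\subset\IP^n_{\IC}$ be a reduced, arithmetically Cohen-Macaulay subscheme of dimension $s<n$ and regularity $r$. Assume $V$ is invariant under a Pfaff field $\xi$ of degree $m$ and rank $q$, with $1\leq q\leq s$, which vanishes on no component of $V$. If $V$ is Du Bois away from a closed set of dimension at most $q-2$, then $r\leq m+s-q+2$.
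\end{corollary}

\begin{proof}
Let $\Lambda$ be the subspace cut out by general linear forms $\ell_1,\dots,\ell_{q-1}$. Then $V\cap\Lambda$ is reduced, arithmetically Cohen-Macaulay, of dimension $s-q+1$ and regularity $r$. It misses the given closed set, and so is Du Bois, by the Bertini theorem for these singularities (\cite{K}, Ch.~6). The rule $\gamma\mapsto\xi(d\ell_1\wedge\cdots\wedge d\ell_{q-1}\wedge\gamma)$ defines a vector field of degree $m$ on $\Lambda$ leaving $V\cap\Lambda$ invariant. For each component $V_0$ of $V$, the pairs $(P,\Lambda)$ with $P\in V_0\cap\Lambda$ form an irreducible variety. Those for which the field is non-zero at $P$ form a non-empty open subset. So $V\cap\Lambda$ is properly invariant for general $\Lambda$, and Theorem~\ref{thmDB} applies.
\end{proof}

\begin{example}\label{star}
Let $\ell_1,\dots,\ell_{m+n}$ be general linear forms on $\IP^n$. Let $V$ be the union of the $\binom{m+n}{n-s}$ subspaces cut out by $n-s$ of them. Then $V$ is arithmetically Cohen-Macaulay by \cite{GHM}, Prop.~2.9. Being a union of strata of a simple normal-crossings divisor, it is Du Bois by \cite{KK}, Thm.~1.4.

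For each set $J$ of $n$ indices, let $\partial_J$ be a non-zero constant derivation killing $\ell_i$ for all $i\in J$. The derivation $(\prod_{i\notin J}\ell_i)\partial_J$ preserves every ideal $(\ell_i)$. It induces a field of degree $m$, which is non-zero on the components of $V$ indexed by subsets of $J$. So $V$ is properly invariant under a general linear combination of these fields. By \eqref{ra}, the degree of $V$ forces $r\geq m+s+1$. Thus the first two bounds of Theorem~\ref{thmDB} are equalities.
\end{example}

\begin{example}\label{veronese}
Let $m\geq1$, and let $Z\subset\IP^{s+1}$ be the Fermat hypersurface of degree $s(m-1)+2$, with equation $f$. Let $V$ be its image under the $s$-th Veronese embedding. The ring of $V$ is a Veronese subring of that of $Z$, whence Cohen-Macaulay. Since $a(Z)=s(m-2)$, we have $a(V)=m-2$, and so $r=m+s$. The derivation $(\partial_1f)\partial_0-(\partial_0f)\partial_1$ of the ring of $Z$ raises degrees by $s(m-1)$. So it restricts to the ring of $V$, where it raises degrees by $m-1$. Lifting it to the polynomial ring, we get a vector field of degree $m$ under which the smooth variety $V$ is properly invariant.
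\end{example}

\begin{example}\label{join}
Given $m\geq0$, $s\geq1$ and $j\geq0$, put $N:=m+s$ and $n:=N+s$. Let $x_1,y_1,\dots,x_N,y_N$ be general linear forms on $\IP^n$, and let $V$ be given by
\[
x_i^{j+2}=y_i^{j+2}\quad\text{for }i=1,\dots,N.
\]
Its components are the $s$-planes $\Lambda_\zeta$ given by $x_i=\zeta_iy_i$, where $\zeta_i^{j+2}=1$. So $V$ is a complete intersection, of regularity $1+(1+j)(m+s)$.

Let $P\in\Lambda_\zeta$, and let $I$ be the set of $i$ with $x_i(P)=y_i(P)=0$. The forms $x_i,y_i$ for $i\in I$ and $x_i-\zeta_iy_i$ for $i\notin I$ are general and have a common zero, so they are independent. Thus, near $P$, the scheme $V$ is the product of a smooth germ and $|I|$ ordinary planar points of multiplicity $j+2$. Hence $V$ is reduced, and its normalization $\coprod\Lambda_\zeta$ is a resolution as in \ref{kappa}. The components of $G$ are the hyperplanes $y_i=0$, and on each of them $u=1$ and $v=-j$. By Lemma~\ref{compute}, $\kappa(V)=j$.

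If $m=0$, then $2N=n$. So $V$ is a cone, and is properly invariant under the field of degree $0$ pointing to the vertex. If $m\geq1$, the $2N$ forms span $S_1$, and satisfy $m-1$ general linear relations. Write these as $\sum_iL_{h,i}=0$ for $h=1,\dots,m-1$, with $L_{h,i}$ a combination of $x_i$ and $y_i$. Let $g_1,\dots,g_m$ be the signed maximal minors of the matrix $(L_{h,i})_{i\leq m}$, with $g_1=1$ if $m=1$. Put $g_i:=0$ for $i>m$. Then $\sum_ig_iL_{h,i}=0$ for each $h$. So there is a derivation of $S$ with
\[
x_i\mapsto g_ix_i\quad\text{and}\quad y_i\mapsto g_iy_i\quad\text{for all }i.
\]
It induces a field of degree $m$ leaving $V$ invariant, and takes $y_1/y_N$ to $g_1y_1/y_N$. On each $\Lambda_\zeta$, the form $g_1$ is a non-zero multiple of $y_2\cdots y_m$, by generality. So $V$ is properly invariant.
\end{example}

\begin{remark}
We do not claim that Theorem~\ref{thmK} is optimal for each fractional value of $\kappa$, nor within special classes of varieties. For instance, \cite{So1} gives a better bound for smooth hypersurfaces. For plane curves with weighted homogeneous singularities, Dimca and Sernesi \cite{DS} have a bound of the same multiplicative shape as ours, in terms of the log canonical threshold, which can also be better.
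\end{remark}

\begin{remark}
The Cohen-Macaulay hypothesis cannot be removed from Theorem~\ref{thmDB}; see \cite{E}, Rmk.~21 for curves. For $s\geq2$, it cannot even be weakened by one unit of depth. Indeed, let $Z\subset\IP^s$ be a smooth hypersurface of degree $e>s$, and $V$ the Segre embedding of $\IP^1\times Z$. A non-zero global vector field on $\IP^1$ makes $V$ properly invariant under a field of degree $1$. By the K\"unneth formula, the ring of $V$ has depth $s$, and $H^{s-1}(\Ocal_V(e-s-1))\neq0$. So the regularity of $V$ is at least $e$.
\end{remark}

\section{Positive characteristic}

In this section $k$ has characteristic $p>0$, and $s\geq2$ is fixed. We look for a smooth $V$ with $H^0(\Omega^{s-1}_V(-\nu))\neq0$. That Nakano vanishing fails in characteristic $p$ is well known; see \cite{G}, for instance. The difficulty is to have $V$ arithmetically Gorenstein at the same time.

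\begin{subsct}\emph{Admissible algebras.}
Let $A$ be a finitely generated, non-negatively graded algebra with $A_0=k$. Call $A$ \emph{admissible} if it is Cohen-Macaulay and there are
\begin{enumerate}
\item a smooth, irreducible, $\mathbf G_m$-stable open subset $U_A\subseteq\Spec A$ whose complement has codimension at least $s+1$, and
\item a non-zero regular $(s-1)$-form $\theta$ on $U_A$, homogeneous of degree $-1$, whose contraction with the Euler field of the grading is zero.
\end{enumerate}
We will construct an admissible algebra, make it Gorenstein, and then pass to a standard grading.
\end{subsct}

\begin{subsct}\label{ruled}\emph{A ruled surface.}
The following is an equivariant instance of the construction in \cite{R}. Let $C$ be the smooth plane curve with affine equation $y^{2p-1}=x^{2p}-x$. Its genus $g$ satisfies $2g-2=p\mu$, where $\mu:=4p-6$. It has a single point $\infty$ at infinity, where $u:=x/y$ is a local parameter. The form $dy$ has no zeros or poles on $C_0:=C-\{\infty\}$, so it vanishes to order $p\mu$ at $\infty$. Expanding $y$ in powers of $u$, and collecting the terms of degree at most $p\mu$, we get
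\[
y=f^p+u^{p\mu}y',
\]
where $f\in k[u,u^{-1}]$ and $y'$ is a local parameter at $\infty$. Let $C_1$ be the complement in $C$ of the zeros of $y$. Then $u$ is a unit on $C_0\cap C_1$, and $dy'$ has no zeros or poles on $C_1$.

Glue $C_0\times\IP^1$ and $C_1\times\IP^1$, with fiber coordinates $v$ and $v'$, by $v=f+u^\mu v'$. We get a ruled surface $Q$ over $C$, on which
\[
v^p-y=u^{p\mu}(v'^p-y').
\]
Let $\Sigma$ be the section $v=v'=\infty$. Let $T$ be the curve given by $v^p=y$ and $v'^p=y'$ in the two charts. It is smooth and misses $\Sigma$. The form
\[
\eta:=\dlog(v^p-y)=\frac{-dy}{v^p-y}=\frac{-dy'}{v'^p-y'}
\]
is regular off $T$, has a logarithmic pole along $T$, and vanishes to order $p$ along $\Sigma$.

Let $\Gamma$ be the group of $(2p-1)$-th roots of unity. Say that a function has \emph{weight} $i$ if each $\zeta\in\Gamma$ multiplies it by $\zeta^i$. Let $\Gamma$ act on $C$ with $x$ of weight $0$ and $y$ of weight $p$. Then $C/\Gamma=\IP^1$. Both $u$ and $y'$ have weight $-p$, and $f$ has weight $1$. So the action extends to $Q$, with $v$ of weight $1$ and $v'$ of weight $-1$. It preserves $\Sigma$, $T$ and $\eta$. A point of $Q$ with non-trivial stabilizer lies over $\infty$ or over a zero of $y$, and has fiber coordinate $0$ or $\infty$. So it lies on $\Sigma\cup T$.

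Let $\Phi$ be the numerical class of a fiber. The divisor of $v^p-y$ shows that $T\equiv p\Sigma-(2g-2)\Phi$. As $T\cdot\Sigma=0$, we get $\Sigma^2=\mu$, and then $K_Q\equiv-2\Sigma+(2g-2+\mu)\Phi$. Put
\[
D_0:=\Big(p-\frac13\Big)\Sigma-\frac23\,T.
\]
Since $3D_0\equiv(p-1)\Sigma+2(2g-2)\Phi$, this $\mathbf Q$-divisor is ample.
\end{subsct}

\begin{lemma}\label{cohomology}
The sheaf $\Ocal_Q(\lfloor tD_0\rfloor)$ has no cohomology if $t=1$. It has cohomology only in degree $0$ if $t\geq2$, and only in degree $2$ if $t<0$.
\end{lemma}

\begin{proof}
A divisor of class $i\Sigma+j\Phi$ has no cohomology if $i=-1$. If $i\geq0$ and $j>2g-2$, its restriction to $\Sigma$ is non-special. So, by induction on $i$, it has $H^1=H^2=0$ whenever $i\geq-1$ and $j>2g-2$. Now,
\[
\lfloor tD_0\rfloor\equiv i_t\Sigma+\lceil 2t/3\rceil(2g-2)\Phi,
\quad\text{where }i_t:=p\lfloor t/3\rfloor-\lceil t/3\rceil.
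\]
We have $i_1=-1$. If $t\geq2$, then $i_t\geq-1$ and $\lceil2t/3\rceil\geq2$. If $t<0$, then $i_t\leq-1$ and $\lceil2t/3\rceil\leq0$. In this last case $K_Q-\lfloor tD_0\rfloor$ has $i\geq-1$ and $j>2g-2$, and we use Serre duality.
\end{proof}

\begin{proposition}\label{admissible}
There is an admissible normal domain.
\end{proposition}

\begin{proof}
Choose distinct primes $k_1,\dots,k_{s-2}$ greater than $2p$. On a copy of $\IP^1$ with coordinate $x_i$, consider the ample $\mathbf Q$-divisor
\[
D_i:=[1]-\frac1{k_i}\big([0]+[1]+[\infty]\big).
\]
The degree of $\lfloor tD_i\rfloor$ is $t-3\lceil t/k_i\rceil$. It is negative for $t<0$ and, as $k_i\geq5$, at least $-1$ for $t\geq2$. Let $Z:=Q\times(\IP^1)^{s-2}$, and let $D$ be the sum of the pullbacks of $D_0,\dots,D_{s-2}$. With $\tau$ an indeterminate of degree $1$, put
\[
B:=\bigoplus_{t\geq0}H^0(\Ocal_Z(\lfloor tD\rfloor))\tau^t
\quad\text{and}\quad
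U:=\Spec_Z\bigoplus_{t\in\IZ}\Ocal_Z(\lfloor tD\rfloor)\tau^t.
\]
As $D$ is ample, $B$ is a finitely generated normal domain of dimension $s+1$, and $U$ is the complement of the vertex in $\Spec B$; see \cite{D}. Let $\Gamma$ act on $Z$ through $Q$, and fix $\tau$. We will show that $R:=B^\Gamma$ is admissible, with $U_R:=U/\Gamma$.

First, $U$ is smooth. Indeed, near a point of $Z$ we have
\[
D=\sum_{i=1}^l\frac{c_i}{q_i}\,\mathrm{div}(h_i),
\]
where the $h_i$ are part of a coordinate system, the fractions are in lowest terms, and the $q_i$ are pairwise coprime. There $U$ is the base change, under the smooth map $(h_1,\dots,h_l)$ to $\IA^l$, of the toric variety whose ring is spanned by the monomials $h^b\tau^t$ with $q_ib_i+c_it\geq0$ for all $i$. By the Chinese remainder theorem, $(b,t)\mapsto(q_ib_i+c_it)_i$ maps $\IZ^{l+1}$ onto $\IZ^l$. So the toric variety is $\IA^l\times\mathbf G_m$, and $U$ is smooth. We see also that, along the divisor of $U$ over $h_i=0$, the functions $h_i$ and $\tau$ have orders $q_i$ and $c_i$. In addition, if $q:=\prod q_i$, then $\varepsilon:=\tau^q\prod h_i^{-c_iq/q_i}$ is a unit.

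Second, $\Gamma$ acts freely on $U$. We need only check this over the points of $Z$ with non-trivial stabilizer, which lie over $T$ or $\Sigma$. As a local equation take $v^p-y$ or $v'^p-y'$ for $T$, and $1/v$ or $1/v'$ for $\Sigma$. Take the other $h_i$ from the factors $\IP^1$. Then $\varepsilon$ has weight $\pm2pq/3$ or $\pm(3p-1)q/3$. These weights are prime to $2p-1$, so no $\zeta\neq1$ fixes a point where $\varepsilon$ is a unit. Thus $U\to U_R$ is \'etale, and $U_R$ is smooth.

Third, $R$ is Cohen-Macaulay. Let $0<i<s$. By Lemma~\ref{cohomology} and the K\"unneth formula, $H^i(\Ocal_Z(\lfloor tD\rfloor))=0$ for every $t\neq0$. Since $p$ does not divide the order of $\Gamma$,
\[
H^i(\Ocal_{U_R})=H^i(\Ocal_U)^\Gamma=H^i(\Ocal_Z)^\Gamma=H^i(\Ocal_C)^\Gamma=H^i(\Ocal_{\IP^1})=0.
\]
So the local cohomology of $R$ at the vertex vanishes in degrees $2,\dots,s$. It vanishes in degrees $0$ and $1$ because $R$ is normal.

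Finally, put
\[
\theta:=\tau^{-1}\,\eta\wedge\dlog x_1\wedge\cdots\wedge\dlog x_{s-2}.
\]
This form is non-zero, $\Gamma$-invariant, of degree $-1$, and killed by the Euler field. It is regular on $U$ away from the support of $D$. Along the divisor over a component of $D$ with local equation $h$, it is the product of a logarithmic form and the function $h^j\tau^{-1}$. Here $j=p$ for $\Sigma$, and $j=1$ for $x_i=1$, while $j=0$ for $T$ and for $x_i=0,\infty$. This function vanishes along the divisor: to order $2$ for $T$, and to order $1$ in the other cases. So $\theta$ is regular on $U$, and descends to $U_R$.
\end{proof}

\begin{proposition}\label{gorenstein}
There is an admissible Gorenstein algebra.
\end{proposition}

\begin{proof}
We use a generic version of the double cover built on the canonical module; compare \cite{En}. Let $R$ be an admissible normal domain, and $M$ its graded canonical module. Let $\varphi_1,\dots,\varphi_l$ be homogeneous generators of $\Hom_R(M\otimes M,R)$. Shifting the grading of $M$, we may assume $M$ lies in positive degrees and the $\varphi_i$ have negative degrees. Let $R':=R[c_1,\dots,c_l]$, where $c_i$ is an indeterminate of degree $-\deg\varphi_i$. Put $M':=M\otimes_RR'$ and $A:=R'\oplus M'$. Define the product of $z,z'\in M'$ to be $\sum c_i\varphi_i(z,z')$. Since $M'$ is torsion-free of rank $1$, this makes $A$ a commutative, associative graded algebra.

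As an $R'$-module, $A$ is maximal Cohen-Macaulay. So it is a Cohen-Macaulay ring. Up to a shift, its canonical module is $\Hom_{R'}(A,M')=M'\oplus R'$, which is freely generated over $A$ by the projection $A\to M'$. So $A$ is Gorenstein.

Let $U_A$ be the preimage of $U_R$. Its complement has codimension at least $s+1$, because $A$ is finite over $R'$. On $U_R$ the module $M$ is invertible. Where $z$ generates it, $U_A$ is given by the single equation $z^2=\sum c_i\varphi_i(z,z)$, and the $\varphi_i(z,z)$ generate the unit ideal. Locally we can solve for one of the $c_i$. Thus $U_A\to U_R$ is smooth, with affine spaces for fibers. So $U_A$ is smooth and irreducible, and the pullback of $\theta$ has the required properties.
\end{proof}

\begin{proof} (Theorem \ref{thmP})
Let $A$ be as in Proposition~\ref{gorenstein}. Choose homogeneous generators $z_1,\dots,z_N$ of $A$, of positive degrees $w_i$, embedding $\Spec A$ in $\IA^N$ with codimension $c\geq1$. Put $n:=c+s$. Let $\Psi_i\in S$ be general forms of degrees $\nu w_i$, and $\Psi\colon\IA^{n+1}\to\IA^N$ the map they define. The preimage of $\Spec A$ is a cone, with ring
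\[
A':=A[t_0,\dots,t_n]/(z_1-\Psi_1,\dots,z_N-\Psi_N).
\]
This ring is a quotient of $S$ by a homogeneous ideal, and has dimension at least $(N-c)+(n+1)-N=s+1$. Let $V\subseteq\IP^n$ be the subscheme it defines.

Restrict $\Psi$ to a chart $t_j=1$. As the $\Psi_i$ vary, the $1$-jet of $\Psi$ at a given point of the chart is arbitrary. The jets with value in $\Spec A-U_A$ form a set of codimension at least $c+s+1=n+1$. Those with value in $U_A$ and not transversal to $U_A$ form a set of codimension $c+(n-c+1)=n+1$. So a general $\Psi$ has no jet of either kind, and $V$ is smooth of dimension $s$. Hence $\dim A'=s+1$, the $z_i-\Psi_i$ form a regular sequence, and $A'$ is Gorenstein. Thus $A'$ is the ring of $V$, and $V$ is connected and arithmetically Gorenstein. Put $a:=a(V)$, so that $\omega_V=\Ocal_V(a)$.

The punctured cone over $V$ is mapped by $\Psi$ into $U_A$. The form $\Psi^*\theta$ on it has degree $-\nu$ and is killed by the Euler field. So it is a section of $\Omega^{s-1}_V(-\nu)$. This section is non-zero. Indeed, the pairs $(\Psi,P)$, with $P\in\IP^n$ mapped into $U_A$, form an irreducible variety dominating the space of all $\Psi$. Consider the open subset where $\Psi$ is transversal to $U_A$ at $P$ and $\Psi^*\theta$ is non-zero at $P$. It is non-empty: as the $1$-jet is arbitrary, we can make the tangent space of $V$ map onto any $s$-dimensional subspace of any tangent space of $U_A$. So this subset also dominates the space of all $\Psi$.

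Since $\Omega^{s-1}_V\cong T_V(a)$, we have a non-zero section of $T_V(m-1)$, where $m:=a-\nu+1$. As $V$ is arithmetically Cohen-Macaulay and $s\geq2$, we have $H^1(\Ocal_V(m-1))=0$, and $S_m\to H^0(\Ocal_V(m))$ is surjective. By the Euler sequence restricted to $V$, the section is the restriction of a vector field of degree $m$ on $\IP^n$. Then $V$ is properly invariant under this field and, by \eqref{ra}, its regularity is $a+s+2=m+s+1+\nu$.
\end{proof}

\end{document}
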